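# Tunneling Gravimetry at the Quantum Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravimeters based on matter-wave Fabry–Pérot interferometers need only static barriers and atom counting, but their sensitivity has been limited by the momentum width of the source. We show that this limitation can be removed. For any device length $\ell$ and duration $T$, we construct static potentials for which the fraction of atoms found in the cavity approaches $\cos^2(mg\ell T/2\hbar)$ for every initial state, pure or mixed. The uncertainty per atom therefore approaches $\hbar/(m\ell T)$, which no sensor of that size and duration can surpass with independent atoms. We also analyze a minimal version with two thin barriers and bound its errors explicitly. For durations of 1 s and 10 s, its shot-noise sensitivity improves on the original estimate for tunneling gravimetry by factors of at least 4 and 60.

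## 1 Introduction

Two optical barriers in a waveguide form a Fabry–Pérot interferometer (FPI) for atoms, whose resonances have been observed with a non-interacting condensate [1]. Schach et al. [2] examined such a cavity as a gravimeter. For a transmitted wave packet, their simulations give an uncertainty of about $1.6\,\mathrm{mm\,s^{-2}}$ per atom. For a wave packet that tunnels out of the cavity, the relative uncertainty is an order of magnitude larger.

Later work identified the source as the bottleneck. Perumbil et al. [3] found that an FPI can outperform a Mach–Zehnder interferometer (MZI) of equal length for an incident plane wave, but loses this advantage at attainable momentum widths. Mamaev et al. [4] sharpen the resonances of an interacting condensate by matching a momentum chirp to the mean-field shift. Both approaches need a carefully prepared wave packet.

Trapped atoms offer other routes. Tunneling oscillations in a double well respond to a tilt [5, 6], as do Bloch oscillations in a lattice [7]. Switched tunnel couplings give a complete trapped MZI [8], and optimal control has been applied to force sensing [9]. These schemes start from selected modes, and the last two need time-dependent potentials. Guided interferometers can also show fringes with many transverse modes [10]. To our knowledge, the best sensitivity of a static tunneling sensor with a given source has not been determined.

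In this article, we determine it exactly and find that it equals the quantum limit, whatever the source. The idea is to store the atoms *in the mirrors*. Gravity does not shift the levels of a symmetric cavity to first order, whereas it shifts states in the two mirrors in opposite directions. We design mirrors that absorb every occupied cavity mode and return it after the same delay.

The design borrows from Gires–Tournois mirrors [11] and from the revival of equidistant levels in quantum clocks [12] and frequency-comb memories [13]. Its realization uses Stieltjes' theory of loaded strings [14] and the approximation of point interactions by thin potentials [15]. The quantum limit itself is known [16–18]. Our contribution is to attain it with a static one-dimensional potential, a two-outcome position measurement, and an arbitrary initial state.

In Sec. 2 we state this result and solve the echo of one cavity mode. In Sec. 3 we realize the echo for all modes in the Schrödinger equation, which completes the proof. Section 4 treats a sensor with only two barriers and gives estimates. We discuss limitations in Sec. 5.

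## 2 Tunneling Echoes

### 2.1 Setup

We consider non-interacting atoms of mass $m$ between hard walls at $z=\pm\ell/2$, with the Hamiltonian

$$
\hat H=\frac{\hat p^2}{2m}+V(\hat z)+mg\hat z. \tag{1}
$$

The region $|z|<d/2$ is the cavity, with projector $\hat P_C$, and the two remaining layers are the mirrors. An initial state $\hat\rho$ evolves under $\hat U=e^{-i\hat HT/\hbar}$. We then count the fraction

$$
P=\operatorname{tr}\big(\hat P_C\hat U\hat\rho\,\hat U^\dagger\big) \tag{2}
$$

of atoms inside the cavity. Its complement corresponds to the total transmission $T_+$ of Ref. [2].

### 2.2 Sensitivity to accelerations

For $N$ independent atoms, the shot-noise uncertainty is $\Delta g=(NF)^{-1/2}$, with the Fisher information

$$
F=\frac{(\partial_gP)^2}{P(1-P)}. \tag{3}
$$

Since $|z|\le\ell/2$, the Dyson series gives $\|\partial_g^j\hat U\|\le(m\ell T/2\hbar)^j$. No measurement has a Fisher information above $4\|\partial_g\hat U\|^2$ [16], so that

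$$
F\le(m\ell T/\hbar)^2. \tag{4}
$$

This limit also holds with time-dependent controls and internal states [17, 18]. We call the ratio of $F$ to the limit the efficiency and introduce the phase $\phi=mg\ell T/\hbar$.

Our main result is the following. *For every $\ell$ and $T$ there is a sequence of bounded static potentials $V_n$ and cavity lengths $d_n$, independent of the source, such that for every $\hat\rho$*

$$
P_n\to\cos^2\frac{\phi}{2},\qquad \partial_\phi P_n\to-\frac12\sin\phi. \tag{5}
$$

*The convergence is uniform on bounded intervals of $\phi$ and over all states whose mean kinetic energy lies below any fixed value.*

Hence, the efficiency tends to unity wherever $\sin\phi\ne0$. A static linear term in $V$ moves the working point to any desired acceleration. Consequently,

$$
\sup_{V,d}F=\left(\frac{m\ell T}{\hbar}\right)^2\qquad\text{for all }\hat\rho,\ g,\ \ell,\ T. \tag{6}
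$$

For the proof we measure lengths in units of $\ell$, times in units of $T$, and energies in units of $\hbar/T$. Then $\hat H=-\kappa_0\partial_z^2+V+\phi z$ with $\kappa_0=\hbar T/(2m\ell^2)$.

### 2.3 Echo of a single mode

We first couple one cavity level $|0\rangle$ to $n$ levels $|k,\pm\rangle$ in each mirror:

$$
\hat K_\phi=\sum_{k=1}^n\sum_\pm\Big[\big(\mu_k\pm\tfrac\phi2\big)|k,\pm\rangle\langle k,\pm|+J_k\big(|k,\pm\rangle\langle0|+|0\rangle\langle k,\pm|\big)\Big]. \tag{7}
$$

Thus $\hat K_\phi=\hat K_0+\phi\hat S/2$, where $\hat S$ equals $\pm1$ in the mirrors and vanishes on $|0\rangle$. Eliminating the mirror levels yields

$$
\langle0|(x-\hat K_\phi)^{-1}|0\rangle=\frac1{x-\Sigma(x-\phi/2)-\Sigma(x+\phi/2)},\qquad \Sigma(x)=\sum_k\frac{J_k^2}{x-\mu_k}. \tag{8}
$$

To fix the parameters, we prescribe this function at $\phi=0$ to be the comb

$$
G(x)=\frac1{n+1}\sum_{j=0}^n\frac1{x-\lambda_j},\qquad\lambda_j=2\pi\Big(j-\frac n2\Big). \tag{9}
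$$

It has one zero $\mu_k$ between each pair of neighboring poles, and we set $2J_k^2=-1/G'(\mu_k)>0$. Because the $\lambda_j$ sum to zero, partial fractions indeed give $1/G=x-2\Sigma$. The echo amplitude $A_n(\phi)=\langle0|e^{-i\hat K_\phi}|0\rangle$ therefore obeys $A_n(0)=(-1)^n$. Without gravity, every atom returns.

#### 2.3.1 Response to small accelerations

The first-order response is determined by

$$
|\chi\rangle=\int_0^1\mathrm dt\,\hat S(t)|0\rangle,\qquad \hat S(t)=e^{i\hat K_0t}\hat Se^{-i\hat K_0t}.
$$

With $\eta_n=\langle\chi|\chi\rangle$ we have $1-|A_n|^2=\eta_n\phi^2/4+O(\phi^3)$, so $\eta_n$ is the efficiency for $\phi\to0$.

At $\phi=0$, both states $|k,\pm\rangle$ carry the amplitude

$$
c_k(t)=\frac{J_k}{n+1}\sum_j\frac{e^{-i\lambda_jt}}{\lambda_j-\mu_k}.
$$

Their difference is an eigenvector of $\hat K_0$ with energy $\mu_k$, so $\eta_n=2\sum_k|\int_0^1\mathrm dt\,e^{i\mu_kt}c_k|^2$. We write $\mu_k=\lambda_0+2\pi s_k$ with $k-1<s_k<k$. Each integral then has the modulus $2J_k|G'(\mu_k)\sin\pi s_k|$, and we find

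$$
\eta_n=\frac1{n+1}\sum_{k=1}^n\frac{\sin^2\pi s_k}{\pi^2}\sum_{j=0}^n\frac1{(s_k-j)^2}. \tag{10}
$$

For example, $\eta_1=4/\pi^2$.

To bound this sum, we use the decreasing function

$$
h(s)=\pi\cot\pi s-\sum_{j=0}^n\frac1{s-j}=\sum_{l\ge1}\Big(\frac1{s+l}-\frac1{n+l-s}\Big),\qquad0\le s\le n.
$$

The condition $G(\mu_k)=0$ reads $h(s_k)=\pi\cot\pi s_k$. The $k$th term of the outer sum in Eq. (10) therefore equals $1-|h'(s_k)|/[\pi^2+h(s_k)^2]$.

Two estimates hold on the interval $[k-1,k]$:

(i) Each term of $|h'|$ has the form $y^{-2}$ with $y\in[y_0,y_0+1]$ and $y_0\ge1$. Its maximum is at most twice its integral.

(ii) The function $h$ changes by $1/k+1/(n+1-k)\le2$. Hence $\pi^2+h(s)^2\le\pi^2+8+2h(s_k)^2\le2[\pi^2+h(s_k)^2]$.

Together they give

$$
\sum_{k=1}^n\frac{|h'(s_k)|}{\pi^2+h(s_k)^2}\le4\int_0^n\mathrm ds\,\frac{|h'|}{\pi^2+h^2}\le4,
$$

and thus

$$
\eta_n\ge1-\frac5{n+1}. \tag{11}
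$$

#### 2.3.2 Complete fringe

Under exchange of the mirrors, $|0\rangle$ is even while $|\chi\rangle$ and $\hat S(t)$ are odd. The orthonormal states $|e_\pm\rangle=(|0\rangle\pm|\chi\rangle/\sqrt{\eta_n})/\sqrt2$ therefore satisfy $\int_0^1\mathrm dt\,\langle e_\pm|\hat S(t)|e_\pm\rangle=\pm\sqrt{\eta_n}$. Since $\hat S^2\le1$, it follows that

$$
\int_0^1\mathrm dt\,\big\|[\hat S(t)\mp\sqrt{\eta_n}]|e_\pm\rangle\big\|^2\le1-\eta_n.
$$

By Duhamel's formula, the interaction-picture evolution multiplies $|e_\pm\rangle$ by $e^{\mp i\sqrt{\eta_n}\phi/2}$, up to an error of norm at most $|\phi|\sqrt{1-\eta_n}/2$. Adding both components, we obtain

$$
\Big|(-1)^nA_n(\phi)-\cos\frac{\sqrt{\eta_n}\,\phi}2\Big|\le|\phi|\sqrt{\frac{1-\eta_n}2}. \tag{12}
$$

With Eq. (11), we conclude that $|A_n|^2\to\cos^2(\phi/2)$ uniformly on bounded intervals.

#### 2.3.3 Number of resonances

A source that occupies $M$ modes is served by $M$ copies of Eq. (7), that is, by $2nM$ mirror levels. No other static coupling of these levels improves the order $1/n$ in Eq. (11).

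To see this, let $\hat\Pi$ project on the $M$ cavity levels. We take the source $\hat\Pi/M$ and any static Hamiltonian in which gravity enters as $\phi\hat S/2$ with $\hat S^2=1-\hat\Pi$. Each pure component obeys $4\|\partial_\phi\psi(1)\|^2\le\int_0^1\mathrm dt\,\|\hat S\psi(t)\|^2$. The efficiency of any measurement is thus at most $1-\int_0^1\mathrm dt\,p(t)$, where $p$ is the cavity population.

In the energy eigenbasis, $p(t)=M^{-1}\sum_{a,b}|\Pi_{ab}|^2e^{i(E_a-E_b)t}$, which is even and non-negative. A triangle function has a non-negative Fourier transform, so

$$
\int_0^1\mathrm dt\,p\ge\frac12\int_{-1}^1\mathrm dt\,(1-|t|)\,p\ge\frac1{2M}\sum_a\Pi_{aa}^2\ge\frac1{4n+2}. \tag{13}
$$

The last step is the Cauchy–Schwarz inequality for $(2n+1)M$ numbers with sum $M$.

## 3 Realization by Static Potentials

We now fix $n$ and realize Eq. (7) for the lowest $n$ modes simultaneously. We first treat an ideal cavity with energy-dependent mirrors and then approximate it by an ordinary potential.

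### 3.1 Resonant mirrors

The ideal cavity fills $|z|<1/2$ and has an adjustable kinetic coefficient $\kappa$. Its stationary equation and boundary conditions are

$$
\psi'=Q/\kappa,\qquad Q'=(\phi z-E)\psi,\qquad\psi(\pm\tfrac12)=\mp R_\pm Q(\pm\tfrac12), \tag{14}
$$

with $R_\pm=R(E\mp\phi/2)$. For $R=0$ and $\phi=0$, the modes are $\varphi_\nu=\sqrt2\sin[\nu\pi(z+\frac12)]$ with energies $E_\nu=\kappa\pi^2\nu^2$. We choose

$$
R(E)=\sum_{\nu=1}^n\sum_{k=1}^n\frac1{2\pi^2\nu^2\kappa^2}\,\frac{J_k^2}{E_\nu+\mu_k-E}. \tag{15}
$$

The factor $\nu^{-2}$ compensates for the stronger coupling of faster atoms. For large $\kappa$, all poles are distinct and positive.

Let $y_\pm$ be the solutions with $y_\pm(\pm\frac12)=\kappa R_\pm$ and $y_\pm'(\pm\frac12)=\mp1$. The Green function is

$$
\mathcal G(z,z';E)=\frac{y_-(z_<)\,y_+(z_>)}W,\qquad W=-\kappa y_-(\tfrac12)-\kappa^2R_+y_-'(\tfrac12), \tag{16}
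$$

where $z_<$ and $z_>$ are the smaller and the larger argument. The Wronskian $W$ cannot vanish for $\operatorname{Im}E>0$. Otherwise, a nonzero solution of Eq. (14) would obey $\operatorname{Im}E\,\|\psi\|^2=-\sum_\pm|Q(\pm\frac12)|^2\operatorname{Im}R_\pm\le0$.

We set $E=E_\nu+x$ with $\nu\le n$ and $\operatorname{Im}x>0$, and let $\kappa\to\infty$. The slopes $\alpha_\pm=\varphi_\nu'(\pm\frac12)$ satisfy $\alpha_\pm^2=2\pi^2\nu^2$, so that

$$
\kappa^2\alpha_\pm^2R_\pm=-\Sigma(x\mp\phi/2)+O(1/\kappa).
$$

In particular $\kappa R_\pm\to0$, and $y_\pm\to\mp\varphi_\nu/\alpha_\pm$ uniformly, together with the first derivatives. Green's identity and $\int\mathrm dz\,z\varphi_\nu^2=0$ give

$$
\kappa\alpha_+y_-(\tfrac12)-\kappa^2\alpha_-R_-=\int\mathrm dz\,(x-\phi z)\,y_-\varphi_\nu\to\frac x{\alpha_-}.
$$

Hence $-\alpha_-\alpha_+W$ tends to the denominator in Eq. (8), and

$$
\mathcal G(z,z';E_\nu+x)\to\langle0|(x-\hat K_\phi)^{-1}|0\rangle\,\varphi_\nu(z)\varphi_\nu(z') \tag{17}
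$$

uniformly in $z$ and $z'$. Every mode thus sees the same model $\hat K_\phi$.

### 3.2 Barriers and wells

We return to the physical coefficient $\kappa_0$. On a layer of width $b$, we choose a smooth function $u>0$ that equals unity near the edges and set

$$
V=\kappa_0\frac{u''}u-\frac\sigma{\kappa_0u^4},\qquad\sigma\in\{0,1\}. \tag{18}
$$

With $\psi=uf$ and $q=\kappa_0u^2f'$, the Schrödinger equation becomes

$$
f'=\frac q{\kappa_0u^2},\qquad q'=\Big[(\phi z-E)u^2-\frac\sigma{\kappa_0u^2}\Big]f.
$$

At the edges, $(f,q)$ coincides with $(\psi,Q)$, where now $Q=\kappa_0\psi'$. We use three kinds of layer:

(i) a well, with $\sigma=0$, $u\ge1$, and $\int\mathrm dz\,u^2=a$;

(ii) a barrier, with $\sigma=0$, $u\le1$, and $\int\mathrm dz/(\kappa_0u^2)=L$;

(iii) a phase plate, with $\sigma=1$, $u\le1$, and $\int\mathrm dz/(\kappa_0u^2)=\theta$.

Any positive $a$, $L$, and $\theta$ are possible for small $b$. The remaining coefficients have integrals of order $b$. By Grönwall's inequality, the transfer matrices therefore converge for $b\to0$ to

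$$
\mathsf M_1=\begin{pmatrix}1&0\\a(\phi z-E)&1\end{pmatrix},\quad
\mathsf M_2=\begin{pmatrix}1&L\\0&1\end{pmatrix},\quad
\mathsf M_3=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}, \tag{19}
$$

uniformly for bounded $E$ and $\phi$.

#### 3.2.1 Mirrors

Stieltjes' theorem [14] states that a sum $\sum_{i=1}^I\gamma_i/(e_i-E)$ with $\gamma_i>0$ and distinct $e_i>0$ has the finite continued fraction

$$
\cfrac1{-a_1E+\cfrac1{L_1+\cfrac1{-a_2E+\dots+\cfrac1{L_I}}}} \tag{20}
$$

with all $a_i,L_i>0$. We apply it to Eq. (15), for which $I=n^2$.

The ratio $-\psi/Q$ vanishes at the right wall. On the way inward, a barrier adds $L$ to this ratio, and a well adds $-a(E-\phi/2)$ to its inverse. A stack with the parameters $a_1,L_1,\dots,a_I,L_I$, ordered from the cavity to the wall, therefore reproduces $R_+$ as $b\to0$. Its mirror image at the left wall reproduces $R_-$.

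#### 3.2.2 Cavity

For long durations $\kappa_0$ is large, so we may take $\kappa=\kappa_0$ and leave the cavity empty. To cover every duration, we need $\kappa>\kappa_0$, which amounts to a reduced effective mass.

For $\tan\theta=2/L$, the product $\mathsf M_2\mathsf M_3$ has zero trace and unit determinant. Its fourth power is then the identity, and $\mathsf M_2^{-1}=\mathsf M_3(\mathsf M_2\mathsf M_3)^3$. Seven layers thus realize $\mathsf M_2$ with any negative $L$.

We place such elements across the cavity with spacing $s$ and $L=s(1/\kappa-1/\kappa_0)$. For $b\to0$, one period has the transfer matrix

$$
1+s\begin{pmatrix}0&1/\kappa\\\phi z-E&0\end{pmatrix}+O(s^2),
$$

which is an Euler step for Eq. (14). Inside these layers $|\psi|\le|f|$ stays bounded as $b\to0$, so their contribution to the norm vanishes.

We now take $b\to0$ and then $s\to0$. The two solutions that vanish at the respective walls, normalized like $y_\pm$ and restricted to the cavity, converge to $y_\pm$ in $L^2$. Their Wronskian converges to $W$. Hence the kernel of $\hat P_C(E-\hat H)^{-1}\hat P_C$ converges to $\mathcal G$ in Hilbert–Schmidt norm, uniformly on compact sets of $(E,\phi)$ with $\operatorname{Im}E>0$.

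For each large $\kappa$, we fix positive $s$ and $b$ such that $1-d\le1/\kappa$ and the kernel error is below $1/\kappa$ for $|E|\le\kappa^2$, $\operatorname{Im}E\ge1/\kappa$, and $|\phi|\le\kappa$. This choice defines a bounded potential that does not depend on $\phi$.

### 3.3 Wave packets and mixed states

For these potentials, Eq. (17) implies the norm limit

$$
\hat P_C\,w(\hat H-E_\nu)\hat P_C\to\langle0|w(\hat K_\phi)|0\rangle\,|\varphi_\nu\rangle\langle\varphi_\nu|\qquad(\kappa\to\infty) \tag{21}
$$

for $w(E)=(x-E)^{-1}$ with $\operatorname{Im}x>0$. Taking adjoints gives the same for $\operatorname{Im}x<0$. These functions span a dense subspace of the continuous functions that vanish at infinity, so Eq. (21) holds for all such $w$.

Let $0\le c\le1$ be continuous, compactly supported, and equal to unity on the spectrum of $\hat K_\phi$. Equation (21) with $w=c$, together with $\hat P_C\varphi_\nu\to\varphi_\nu$ and $(1-c)^2\le1-c$, shows that $[1-c(\hat H-E_\nu)]\varphi_\nu\to0$. The choice $w(E)=e^{-iE}c(E)$ then gives

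$$
\big\|\hat P_Ce^{-i\hat H}\varphi_\nu-e^{-iE_\nu}A_n(\phi)\varphi_\nu\big\|\to0. \tag{22}
$$

Both terms have $\phi$-derivatives of norm at most $1/2$, so the convergence is uniform on bounded intervals.

The modes return with different phases, but they remain orthogonal and share the amplitude $A_n$. The phases therefore drop out of the atom number, which is why the momentum width is irrelevant.

We define $V_n$ and $d_n$ by taking $\kappa$ so large that the norm in Eq. (22) is below $n^{-3/2}$ for all $\nu\le n$ and $|\phi|\le n$. Let $\varepsilon_n$ be the weight of $\hat\rho$ outside the lowest $n$ modes. The triangle inequality, applied to a purification of $\hat\rho$, yields

$$
\big|\sqrt{P_n}-|A_n|\big|\le\frac1n+2\sqrt{\varepsilon_n}. \tag{23}
$$

For every state $\varepsilon_n\to0$, and a mean kinetic energy $\bar E$ implies $\varepsilon_n\le\bar E/[\kappa_0\pi^2(n+1)^2]$. With Eqs. (11) and (12), this proves the first limit in Eq. (5).

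Finally, the bounds on the derivatives of $\hat U$ give $|\partial_\phi^2P_n|\le1$. For any $\tau>0$, the difference $\delta_n=P_n-\cos^2(\phi/2)$ therefore satisfies

$$
|\delta_n'(\phi)|\le\frac{|\delta_n(\phi+\tau)-\delta_n(\phi)|}\tau+\frac{3\tau}4.
$$

Letting $n\to\infty$ and then $\tau\to0$ gives the second limit and completes the proof.

## 4 Two-Barrier Sensor

### 4.1 Setup and signal

If the atoms start in the lowest cavity mode, a much simpler device retains the scaling with length and time. We enclose a cavity of length $d$, formed by two thin barriers, in a box of length $3d$. The outer compartments act as resonant mirrors.

In this section we use the length unit $d/\pi$, the energy unit $\pi^2\hbar^2/(2md^2)$, and $\hbar=1$. We take

$$
\hat H=-\partial_z^2+\frac{2-3J}{\pi J}\Big[\delta\big(z-\tfrac\pi2\big)+\delta\big(z+\tfrac\pi2\big)\Big]+J\hat P_C+\frac{\epsilon z}\pi \tag{24}
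$$

and the duration $\pi/(\sqrt2J)$. In terms of physical quantities,

$$
J=\frac{\sqrt2\,md^2}{\pi\hbar T},\qquad r\equiv\frac\epsilon{\sqrt2J}=\frac{mgdT}{\pi\hbar}.
$$

In compartment $j=-1,0,1$ we write $z=j\pi+y$. Let $Y$ be the isometry that maps $c\in\mathbb C^3$ to the wave function $\sqrt{2/\pi}\,c_j\cos y$. The initial state corresponds to $c=(0,1,0)$. We show below that the amplitudes evolve approximately with

$$
K=-J+\begin{pmatrix}-\epsilon&-J&0\\-J&0&-J\\0&-J&\epsilon\end{pmatrix}.
$$

This matrix generates a spin-one rotation, which gives the echo

$$
|A|=\frac{\big|r^2+\cos(\pi\sqrt{1+r^2})\big|}{1+r^2}. \tag{25}
$$

For small $r$, the corresponding uncertainty per atom is $\pi\hbar/(4mdT)$.

### 4.2 Influence of higher modes

To bound the error of Eq. (25), we assume $J\le0.02$ and $0\le r\le3/4$, so that $\epsilon\le1.061J$. We introduce

$$
B=\begin{pmatrix}1&1&0\\0&1&1\end{pmatrix},\qquad D=\begin{pmatrix}-1&1&0\\0&-1&1\end{pmatrix}
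$$

and add to $Yc$ the correction

$$
Xc=\sqrt{\frac2\pi}\Big[\frac J2(B^{\mathsf T}v)_j\,y\sin y-\frac{\pi J}4(D^{\mathsf T}v)_j\sin y+\frac\epsilon\pi c_j\xi(y)\Big]. \tag{26}
$$

Here $\xi=[y\cos y+(y^2-\pi^2/4)\sin y]/4$ solves $\xi''+\xi=y\cos y$, with $\xi=0$ and $\xi'=\pi/8$ at $y=\pm\pi/2$.

The function $(Y+X)c$ is continuous and vanishes at the walls. It satisfies the jump conditions at both barriers exactly if $v\in\mathbb C^2$ solves

$$
\Big[1-\frac J2(3-BB^{\mathsf T})\Big]v=\Big(B+\frac\epsilon8D\Big)c.
$$

The matrix on the left equals $1$ on the symmetric component $v_s$ and $1-J$ on the antisymmetric component $v_a$. Direct substitution gives

$$
(\hat H-1)(Y+X)-(Y+X)K=Y\Lambda+\Big(J\hat P_C+\frac{\epsilon z}\pi\Big)X-XK, \tag{27}
$$

where $\Lambda c=-JB^{\mathsf T}(v-Bc)$. Since $\|B\|=\|D\|=\sqrt3$ and $BB^{\mathsf T}v_a=v_a$, we have

$$
\|\Lambda\|\le\frac{J^2+3J\epsilon/8}{1-J}\le1.5J^2,\qquad\|K\|\le2.8J,\qquad\Big\|J\hat P_C+\frac{\epsilon z}\pi\Big\|\le1.6J.
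$$

It remains to bound $X$. The first two terms of Eq. (26) have the squared norm

$$
J^2\Big[\Big(\frac{\pi^2}{48}+\frac18\Big)\|B^{\mathsf T}v\|^2+\frac{\pi^2}{16}\|D^{\mathsf T}v\|^2\Big]\le J^2\big(1.61\|v_s\|^2+2.19\|v_a\|^2\big).
$$

For $\|c\|=1$, the part of $v$ that stems from $Bc$ thus contributes at most $2.2J$ to the norm, and the part from $Dc$ at most $0.01J$. The function $\xi$ is odd, and the odd modes lie at least 3 above the lowest one. The last term of Eq. (26) therefore contributes at most $\frac{\epsilon}{3\pi}\sqrt{\pi^2/12-1/2}\le0.07J$. Altogether $\|X\|\le2.3J$.

Duhamel's formula now yields

$$
\big\|e^{-i(\hat H-1)T}Y-Ye^{-iKT}\big\|\le4.6J+\frac\pi{\sqrt2}(1.5+2.3\times4.4)J\le31J. \tag{28}
$$

### 4.3 Estimates and comparison to transmission sensors

The angle $\vartheta=\arccos\sqrt P$ between the final state and the cavity subspace obeys $\sqrt F=2|\partial_g\vartheta|$. By Eq. (28), it differs from $\arccos|A|$ by at most $2\arcsin(15.5J)$.

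Equation (25) gives $\arccos|A|=0$ at $r=0$ and $\arccos|A|=\arccos[(8\sqrt2-9)/25]>1.478$ at $r=3/4$. Somewhere between these points, the slope of $\vartheta$ is at least its mean value. At that working point the exact dynamics satisfies

$$
\sqrt N\,\Delta g\le\frac{3\pi\hbar}{8mdT}\;\frac1{1.478-4\arcsin(15.5J)}. \tag{29}
$$

Table 1 evaluates this bound with the assumptions of Ref. [2]: $10^7$ non-interacting atoms of $^{87}$Rb, shot-noise-limited detection, and 300 ms of preparation per cycle.

**Table 1.** Uncertainty per atom and sensitivity. The first row is taken from Ref. [2]. The inequalities follow from Eq. (29), and the values in parentheses are the leading-order results of Sec. 4.1.

| Sensor | $J$ | $\sqrt N\Delta g$ in $\mathrm{\mu m\,s^{-2}}$ | Sensitivity in $\mathrm{nm\,s^{-2}\,Hz^{-1/2}}$ |
|---|---|---|---|
| Transmission, best working point | – | about 1600 | 500 |
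| Echo, $3d=15\,\mu$m, $T=1$ s | 0.0154 | $\le336$ (115) | $\le121$ (41) |
| Echo, $3d=30\,\mu$m, $T=10$ s | 0.0062 | $\le7.9$ (5.7) | $\le8.0$ (5.8) |

Both echo sensors fit, together with their source, into the $30\,\mu$m interaction region of Ref. [2]. They gain by turning storage time into signal, and their longer cycles are included in the last column. Coherent hold times of 20 s have been demonstrated in a lattice interferometer [19].

Reference [3] uses as its benchmark an MZI of length $\ell$ with atomic velocity $v_0$, whose uncertainty per atom is $\hbar v_0/(m\ell^2)$. The optimum in Eq. (6) is smaller by the factor $v_0T/\ell$. A tunneling sensor can therefore beat this benchmark whenever $T>\ell/v_0$, without the narrow momentum distribution required there.

## 5 Discussion

We have shown that static potentials and atom counting suffice to approach the uncertainty $\hbar/(\sqrt N\,m\ell T)$ for every size, duration, and source. Because this value is also a lower bound, no other barrier shape, pulse sequence, or measurement can improve on it with independent atoms. The limiting signal does not depend on the initial position or momentum, whose uncertainties affect the transmission scheme. A broader source instead requires more mirror resonances, in proportion to the number of occupied modes.

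The general construction is an existence result. Its potentials become deep and finely structured as the limit is approached, and we have not determined the efficiency attainable at a given optical resolution. The values in Tab. 1 are bounds for a pure initial mode, delta barriers, and hard walls, whereas Ref. [2] simulates Gaussian barriers.

Technical noise and transverse motion are not included either. A potential error $\delta V$ changes the final state by at most $T\max|\delta V|/\hbar$, and an uncalibrated energy difference between the mirrors mimics an acceleration. Since the fringe is periodic, $g$ must be known beforehand to within about $\pi\hbar/(m\ell T)$. Interacting or entangled atoms, including the scheme of Ref. [4], lie outside our model.

Within these assumptions, neither the momentum width of the source nor the absence of control pulses limits tunneling gravimetry.

## References

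1. R. Eid, A. Hammond, L. Lavoine, T. Bourdel, Phys. Rev. A **110**, 043316 (2024).
2. P. Schach, A. Friedrich, J. R. Williams, W. P. Schleich, E. Giese, *Tunneling gravimetry*, EPJ Quantum Technol. **9**, 20 (2022).
3. M. Perumbil, M. J. Blacker, S. S. Szigeti, S. A. Haine, *An atomic Fabry-Perot interferometer-based acceleration sensor for microgravity environments*, arXiv:2411.05352.
4. M. Mamaev, N. Mantella, N. P. Baker, J. McGowan IV, A. M. Steinberg, *Matter wave bistability with a momentum chirped Bose-Einstein condensate*, arXiv:2610.08942.
5. J. Chwedeńczuk, L. Pezzé, F. Piazza, A. Smerzi, Phys. Rev. A **82**, 032104 (2010).
6. R. Roy, O. E. Alon, *Assessing small accelerations using a bosonic Josephson junction*, arXiv:2409.20203.
7. I. Nałęcz et al., *Sensitivity bounds of a spatial Bloch-oscillations atom interferometer*, arXiv:2009.06908.
8. T. Petrucciani et al., *Mach-Zehnder atom interferometry with non-interacting trapped Bose Einstein condensates*, arXiv:2504.17391.
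9. *Time-optimal force sensing with ultracold atoms*, arXiv:2512.17836.
10. E. Andersson et al., *Multimode interferometer for guided matter waves*, Phys. Rev. Lett. **88**, 100401 (2002).
11. F. Gires, P. Tournois, C. R. Acad. Sci. Paris **258**, 6112 (1964).
12. A. Peres, Am. J. Phys. **48**, 552 (1980).
13. M. Afzelius, C. Simon, H. de Riedmatten, N. Gisin, Phys. Rev. A **79**, 052329 (2009).
14. F. R. Gantmacher, M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, 2002), Supplement II.
15. P. Exner, H. Neidhardt, V. A. Zagrebnov, Commun. Math. Phys. **224**, 593 (2001).
16. S. L. Braunstein, C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
17. S. Boixo, S. T. Flammia, C. M. Caves, J. M. Geremia, Phys. Rev. Lett. **98**, 090401 (2007).
18. S. Pang, A. N. Jordan, Nat. Commun. **8**, 14695 (2017).
19. V. Xu et al., Science **366**, 745 (2019).
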